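\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp Liouville-type theorems]{Sharp Liouville-type theorems for the parabolic Gross--Pitaevskii and related systems with copositive coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
$$\partial_tu_i-\Delta u_i=\sum_{j=1}^m\beta_{ij}u_i^ru_j^{r+1},\qquad i=1,\dots,m,$$
where $(\beta_{ij})$ is symmetric and strictly copositive and may have negative entries. We show that it has no positive entire solution, in $\R^N$ or in a half-space, if $p=2r+1$ is below the Sobolev exponent $p_S$ and, when $N\ge5$, $p\le(N-1)/(N-3)$. The number of components is arbitrary. The endpoint is new even for stationary solutions with $m=2$. If $r\ge1$ or $m=2$, all nontrivial nonnegative solutions are excluded. For every $r<1$, however, we construct a positive definite matrix for which a nontrivial nonnegative periodic solution exists. Hence strict copositivity implies the Liouville property for nonnegative solutions exactly when $3\le p<p_S$. For cooperative systems we also prove the half-space theorem for bounded solutions for all $p>1$ and all $N$. Universal singularity and blow-up estimates are given as applications.
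\end{abstract}

\maketitle

\section{Introduction}

We consider nonnegative classical solutions $U=(u_1,\dots,u_m)$ of
\begin{equation}\label{sys}
\partial_tu_i-\Delta u_i=F_i(U):=\sum_{j=1}^m\beta_{ij}u_i^ru_j^{r+1},\qquad i=1,\dots,m,
\end{equation}
where $r>0$, $m\ge1$, and the real matrix $B=(\beta_{ij})$ is symmetric unless we say otherwise. A solution is \emph{nontrivial} if $U\not\equiv0$, and \emph{positive} if every component is everywhere strictly positive. We write
$$p=2r+1,\qquad p_S=\frac{N+2}{(N-2)_+},\qquad p_*=\frac{N-1}{(N-3)_+},$$
with $1/0=\infty$. Note that $p_*<p_S$ exactly when $N\ge5$.

For $r=1$, system \eqref{sys} is the parabolic version of the coupled Gross--Pitaevskii equations, and the sign of $\beta_{ij}$ determines whether two species attract or repel each other. The \emph{cooperative} case is
\begin{equation}\label{coop}
\beta_{ij}\ge0\ \text{ for }i\ne j,\qquad\beta_{ii}>0\ \text{ for all }i.
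\end{equation}
A weaker condition, which allows repulsion, is \emph{strict copositivity}:
\begin{equation}\label{copos}
V\cdot BV>0\qquad\text{for all }V\in[0,\infty)^m\setminus\{0\}.
\end{equation}
The Liouville property, that is, the absence of nontrivial entire solutions, yields universal estimates by rescaling \cite{PQS1,PQS2}. Our aim is to determine when \eqref{copos} guarantees it.

We begin with what is known for stationary solutions in $\R^N$.
\begin{itemize}
\item Under \eqref{coop}, there is no nontrivial nonnegative solution if $p<p_S$ (Reichel and Zou \cite{RZ}).
\item For $m=2$, after the works \cite{DWW,TTVW}, Quittner and Souplet \cite{QS12} proved the same under \eqref{copos} when $p<\min(p_S,p_*)$. Their method extends to gradient systems such that $\xi\cdot F(U)\ge c|U|^p$ for some fixed vector $\xi$; see \cite{QS25}. For $m\ge3$ this is an additional assumption on $B$.
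\item For $m\ge3$ and $N\ge3$, the best result known to us under \eqref{copos} alone is that of Souplet \cite{S12}, for $p<N/(N-2)$. This range just misses the cubic system in $\R^3$.
\item Bian and Yang \cite{BY} recently showed that, if $N\ge5$ and $p_*<p<p_S$, nontrivial bounded nonnegative solutions exist for $m=2$, $\beta_{11}=\beta_{22}=1$ and $\beta_{12}>-1$ close to $-1$. At $p=p_*$ they exclude solutions that are periodic in one variable, and leave the general case open.
\end{itemize}

For the parabolic system, Phan and Souplet \cite{PS} proved the Liouville theorem in $\R^N\times\R$ under \eqref{coop} for $p<N(N+2)/(N-1)^2$. Quittner \cite{Q21} extended this to all $p<p_S$. He then showed in \cite{Q22} that, for $p<p_S$, the parabolic property holds whenever there is no nontrivial nonnegative stationary solution.

In the half-space $\R^N_+=\{x_1>0\}$, bounded solutions were excluded in \cite{PS} under \eqref{coop} for $r\ge1$ and either $N\le3$, or $N=4$ and $p<15/4$. For the scalar equation the known range is $p<(N+1)/(N-3)_+$; see \cite{PQS2,Q21} and the survey in \cite{CS}. In the scalar elliptic case, Chen, Lin and Zou \cite{CLZ} covered all $p>1$. For noncooperative gradient systems, the half-space theorem of \cite{QS25} requires $p<N/(N-2)$.

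\section{Liouville type results}

Let $B^\flat$ be the matrix obtained from $B$ by replacing its positive off-diagonal entries by $0$. Under \eqref{copos}, $B^\flat$ is positive definite if $m\le2$, or if all the off-diagonal entries of $B$ have the same sign.

\begin{theorem}\label{main}
Let $N,m\ge1$, $r>0$, and let $B$ be symmetric and strictly copositive. Assume $p<p_S$. If $N\ge5$, assume also that $p\le p_*$ or that \eqref{coop} holds.

{\rm(i)} System \eqref{sys} has no positive solution in $\R^N\times\R$.

{\rm(ii)} If $r\ge1$, or if $B^\flat$ is positive definite, then \eqref{sys} has no nontrivial nonnegative solution in $\R^N\times\R$.

{\rm(iii)} Both statements also hold in $\R^N_+\times\R$ with the boundary condition $U=0$ on $\{x_1=0\}$.
\end{theorem}

No boundedness is assumed. The alternative \eqref{coop} is included so that the statement contains the whole-space theorem of \cite{PS}; that case is due to \cite{Q21}.

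One might expect (ii) to hold for every strictly copositive matrix. This fails for every $r<1$ and in every dimension.

\begin{theorem}\label{dead}
Let $N\ge1$ and $0<r<1$. There exist $m$ and a symmetric positive definite $m\times m$ matrix $B$ such that \eqref{sys} has a nontrivial nonnegative stationary solution in $\R^N$. It is a periodic function of $x_1$ alone.
\end{theorem}

For nonnegative solutions, this gives a complete answer.

\begin{corollary}\label{cor}
Let $N\ge1$ and $p>1$. Say that $B$ has property {\rm(L)} if \eqref{sys} has no nontrivial nonnegative solution in $\R^N\times\R$.

{\rm(i)} All strictly copositive matrices, of all sizes, have property {\rm(L)} if and only if $3\le p<p_S$.

{\rm(ii)} All strictly copositive $2\times2$ matrices have property {\rm(L)} if and only if $p<p_S$ and $p\le p_*$.

{\rm(iii)} If $r=1$, $N\le3$ and $\beta_{ii}\ge0$ for all $i$, then $B$ has property {\rm(L)} if and only if it is strictly copositive.
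\end{corollary}

Sufficiency follows from Theorem~\ref{main}. For $p\ge p_S$, the positive solutions of $-\Delta u=\beta_{11}u^p$ give solutions $(u,0,\dots,0)$. The remaining counterexamples come from Theorem~\ref{dead} in (i) and from \cite{BY} in (ii). In (iii) they come from \cite{TTVW}, where a nontrivial stationary solution is constructed whenever \eqref{copos} fails.

For cooperative systems in a half-space, no restriction on $p$ or $N$ is needed.

\begin{theorem}\label{half}
Let $N,m\ge1$ and $r>0$. Let $B$ have nonnegative entries; it need not be symmetric. Then \eqref{sys} has no nontrivial bounded nonnegative solution in $\R^N_+\times(-\infty,0]$ which vanishes on $\{x_1=0\}$.
\end{theorem}

\begin{remark}
\rm a) By time translation, Theorem~\ref{half} also excludes bounded entire solutions. As far as we know, it is new even for $u_t-\Delta u=u^p$ when $p\ge(N+1)/(N-3)_+$.

b) The proof of Theorem~\ref{main} has two main new ingredients. The first is a concave function of $U$, comparable to $|U|$, which satisfies a scalar differential inequality and replaces the vector $\xi$. The second is a multiscale argument at $p=p_*$. The use of the Pohozaev identity on well-chosen spheres follows \cite{S09,QS12}. The passage from stationary to entire solutions follows the level-set scheme of Guo, Ouyang and Xie \cite{GOX}. We give it in full, since Theorem~\ref{dead} shows that the hypothesis of \cite{Q22} may fail in case (i).

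c) Theorem~\ref{main}(i) is optimal for $N\le4$. For $N\ge5$ and $p_*<p<p_S$, we do not know whether \emph{positive} solutions can exist under \eqref{copos}, because the solutions of \cite{BY} are not shown to be positive.

d) The solutions in Theorem~\ref{dead} have dead cores, that is, components that vanish on open sets. See \cite{TVY} for this phenomenon in related systems.
\end{remark}

Section~3 contains applications. Theorems~\ref{main}, \ref{dead} and \ref{half} are proved in Sections~4, 5 and 6 respectively. Two elementary lemmas are placed in the Appendix.

\section{Applications of Liouville-type results}

\begin{proposition}\label{univ}
Under the hypotheses of Theorem~\ref{main}, let $U$ be a positive solution of \eqref{sys} in $\Omega\times(0,T)$, where $\Omega\subset\R^N$ is a domain and $T\le\infty$. If $r\ge1$ or $B^\flat$ is positive definite, $U$ may be any nonnegative solution. Then
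$$|U(x,t)|\le C\bigl(t^{-\frac1{p-1}}+(T-t)^{-\frac1{p-1}}+\operatorname{dist}(x,\partial\Omega)^{-\frac2{p-1}}\bigr),$$
with $C=C(N,p,B)$. If $\Omega$ is smooth and bounded and $U=0$ on $\partial\Omega\times(0,T)$, then
$$|U(x,t)|\le C(\Omega,p,B)\bigl(1+t^{-\frac1{p-1}}+(T-t)^{-\frac1{p-1}}\bigr).$$
\end{proposition}

This follows from the doubling and rescaling argument of \cite[Theorems 3.1 and 4.1]{PQS2}. If one of the estimates fails, that argument produces a nontrivial bounded entire solution in $\R^N$ or in $\R^N_+$. Positivity may be lost in the limit. However, the limit belongs to the class $\cS$ defined below, and Section~4 proves the Liouville theorem for this whole class.

\section{Proof of Theorem~\ref{main}}

Put
$$a=\frac2{p-1},\qquad\sigma=a(p+1)-N=2a+2-N.$$
The condition $p<p_S$ means $\sigma>0$. Let $V=(u_j^{r+1})_j$ and $G(U)=V\cdot BV/(p+1)$. Then $F_i=u_i^r(BV)_i$, $F=\nabla G$, $U\cdot F=(p+1)G$, and
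$$c|U|^{p+1}\le G(U)\le C|U|^{p+1}.$$
Since $F$ is locally H\"older continuous, uniformly bounded families of solutions are precompact in $C^{2,1}_{loc}$. This holds up to the boundary in the Dirichlet case.

\subsection{A scalar supersolution}

\begin{lemma}\label{phi}
There is a continuous function $\Phi$ on $[0,\infty)^m$, homogeneous of degree one, and there are $c,C>0$ such that, for every positive solution $U$, the function $w=\Phi(U)$ satisfies
\begin{equation}\label{super}
c|U|\le w\le C|U|,\qquad\partial_tw-\Delta w\ge c|U|^p\quad\text{in }\mathcal D'.
\end{equation}
If $r\ge1$ or $B^\flat$ is positive definite, $\Phi$ can be chosen so that \eqref{super} holds for every nonnegative solution.
\end{lemma}

\begin{proof}
Let $\emptyset\ne I\subset\{1,\dots,m\}$. Let $\zeta$ and $X$ range over the probability vectors supported in $I$. By the minimax theorem,
$$\max_\zeta\min_X\zeta\cdot BX=\min_X\max_\zeta\zeta\cdot BX\ge\min_XX\cdot BX>0.$$
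After a small perturbation, we get a probability vector $\zeta^I$ whose support is exactly $I$ and such that $(B\zeta^I)_j>0$ for all $j\in I$. Define
$$\Phi_I(U)=\Bigl(\sum_{i\in I}\zeta_i^Iu_i^{1-r}\Bigr)^{\frac1{1-r}}\ \text{ if }r\ne1,\qquad\Phi_I(U)=\prod_{i\in I}u_i^{\zeta_i^I}\ \text{ if }r=1.$$
This mean is smooth and concave on $(0,\infty)^m$, and it extends continuously to $[0,\infty)^m$. Moreover $\partial_i\Phi_I=\zeta_i^I(\Phi_I/u_i)^r$. Apply the chain rule and concavity to $\Phi_I(u_1+\eps,\dots,u_m+\eps)$ and let $\eps\to0$. By dominated convergence, every nonnegative solution satisfies
$$(\partial_t-\Delta)\Phi_I(U)\ge L_I(U):=\Phi_I(U)^r\sum_{i:\,u_i>0}\zeta^I_i(BV)_i\quad\text{in }\mathcal D'.$$

Let $r<1$. Take $I=\{1,\dots,m\}$ and $\Phi=\Phi_I$, which is comparable to $|U|$. If $U$ is positive, then $L_I=\Phi^r\,(B\zeta^I)\cdot V\ge c|U|^p$. If $B^\flat$ is positive definite, choose $\zeta^I$ for $B^\flat$ instead of $B$. We have $(BV)_i\ge(B^\flat V)_i$ for all $i$, and $(B^\flat V)_i\le0$ when $u_i=0$. Hence $L_I\ge\Phi^r\,(B^\flat\zeta^I)\cdot V\ge c|U|^p$ for all $U\ge0$.

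Let $r\ge1$. Now $\Phi_I(U)=0$ as soon as $u_i=0$ for some $i\in I$. Therefore $L_I=\Phi_I^r\,(B\zeta^I)\cdot V$ is continuous on $[0,\infty)^m$. Let $\Sigma_k$ be the compact set of unit vectors in $[0,\infty)^m$ with at most $k$ nonzero entries. The function $\Lambda_k=\sum_{|I|=k}L_I$ vanishes on $\Sigma_{k-1}$. It is positive on $\Sigma_k\setminus\Sigma_{k-1}$, where only the support $I$ of $U$ contributes.

Suppose that $\Lambda=\sum_{j<k}\lambda_j\Lambda_j$ is positive on $\Sigma_{k-1}$. The compact set $\Sigma_k\cap\{\Lambda\le0\}$ misses $\Sigma_{k-1}$, so $\Lambda+\lambda_k\Lambda_k>0$ on $\Sigma_k$ for large $\lambda_k>0$. By induction from $\lambda_1=1$, and by homogeneity, we obtain $\sum_k\lambda_k\Lambda_k\ge c|U|^p$. We take $\Phi=\sum_I\lambda_{|I|}\Phi_I$, which satisfies $\sum_iu_i\le\Phi\le C|U|$.
\end{proof}

Fix $\Phi,c,C$, and let $\cS$ be the class of nonnegative solutions that satisfy \eqref{super}. It contains all the solutions considered in Theorem~\ref{main}. It is invariant under translations and under the scaling $U\mapsto\rho^aU(\rho x,\rho^2t)$, and it is closed under locally uniform limits. We shall prove that $\cS$ contains no nontrivial entire solution in $\R^N$ or in $\R^N_+$. The hypotheses of Theorem~\ref{main} are assumed for the rest of this section.

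\subsection{Stationary solutions in the whole space}

\begin{proposition}\label{ell}
Every bounded stationary solution $U\in\cS$ in $\R^N$ is zero.
\end{proposition}

\begin{proof}
Under \eqref{coop} this is the result of \cite{RZ}, so we assume $p\le p_*$. If $N\le2$ or $p\le N/(N-2)$, the inequality $-\Delta w\ge cw^p$ has no nontrivial nonnegative solution in $\R^N$; see \cite[Theorem 8.4]{QSb}, which applies after mollification by Jensen's inequality. So let $N\ge3$ and $p>N/(N-2)$. Set
$$q=\frac{N-1}a\in(1,p],\qquad d\mu=|U|^p\,dx,\qquad A(x,\rho)=\int_{B_\rho(x)}|U|^{p+1}.$$
Here $q=p$ if and only if $p=p_*$.

\smallskip
{\bf Step 1.} {\it Potential estimates.} The function $w$ is nonnegative and superharmonic, and it dominates a multiple of the Newtonian potential of $\mu$. Hence
\begin{equation}\label{pot}
\rho^{-N}\int_{B_\rho(x)}|U|\le C|U(x)|,\qquad\inf_{B_\rho(x)}|U|\ge c\rho^{2-N}\mu(B_\rho(x)).
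\end{equation}
Integrating the $p$-th power of the second bound over $B_\rho(x)$ gives
\begin{equation}\label{morrey}
\mu(B_\rho(x))\le C\rho^{N-2-a}.
\end{equation}

\smallskip
{\bf Step 2.} {\it A local Pohozaev inequality.} We claim that for each $\delta>0$ there are $\eps,C_\delta>0$ with the following property. If $x\in\R^N$, $R>0$, $\lambda\ge R^{-a}$ and
\begin{equation}\label{small}
\int_{B_{2R}(x)}(|U|-\lambda)_+^q\le\eps R,
\end{equation}
then
\begin{equation}\label{feed}
A(x,R)\le\delta A(x,4R)+C_\delta R^N\lambda^{p+1}.
\end{equation}
The constants will not depend on $\|U\|_\infty$. By scaling we may therefore take $x=0$, $R=1$ and $\lambda\ge1$.

Let $M$ be the Hardy--Littlewood maximal function of $|U|^p\mathbf 1_{B_4}$. For $y\in B_2$ and $0<\rho\le1$, the interior gradient estimate and \eqref{pot} give
\begin{align*}
|\nabla U(y)|&\le C\rho^{-N-1}\int_{B_\rho(y)}|U|+C\int_{B_\rho(y)}\frac{|U(z)|^p}{|y-z|^{N-1}}\,dz\\
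&\le C\rho^{-1}|U(y)|+C\rho M(y).
\end{align*}
Optimizing in $\rho$, as in Hedberg's inequality \cite{H}, we get
\begin{equation}\label{hed}
|\nabla U|^2\le C|U|M+C|U|^2\quad\text{in }B_2.
\end{equation}

Put $f=(|U|-\lambda)_+$. By \eqref{small} and the maximal theorem, there is $s\in(1,2)$ such that the sphere $S=\partial B_s$ satisfies
$$\int_Sf^q\le3\eps,\qquad Y:=\int_SM^{(p+1)/p}\le CA(0,4).$$
Let $X=\int_S|U|^{p+1}$ and $T=\int_S|\nabla U|^2$. By \eqref{hed} and Young's inequality,
\begin{equation}\label{TXY}
T\le\eta Y+C_\eta(X+1)\qquad\text{for every }\eta>0.
\end{equation}
The Gagliardo--Nirenberg inequality on $S$ reads
$$\int_Sf^{p+1}\le C\|f\|_{L^q(S)}^{p-1}\|f\|_{H^1(S)}^2.$$
For $N\ge4$ it is a consequence of the H\"older and Sobolev inequalities. It yields
$$X\le C\eps^{2/(N-1)}(T+X+1)+C\lambda^{p+1}.$$
Using \eqref{TXY} with $\eta=1$, we obtain $X\le C\eps^{2/(N-1)}Y+C\lambda^{p+1}$ for small $\eps$. Using \eqref{TXY} again,
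$$X+T\le\bigl(\eta+C_\eta\eps^{2/(N-1)}\bigr)Y+C_\eta\lambda^{p+1}.$$
Finally, the Pohozaev identity is
$$\frac\sigma a\int_{B_s}G=\int_S\Bigl[s\Bigl(G+|\partial_\nu U|^2-\frac{|\nabla U|^2}2\Bigr)+\frac{N-2}2\,U\cdot\partial_\nu U\Bigr].$$
It gives $A(0,1)\le C(X+T+1)$. Choosing first $\eta$ and then $\eps$ small proves \eqref{feed}.

\smallskip
{\bf Step 3.} {\it The case $q<p$.} Take $\lambda=KR^{-a}$. By \eqref{morrey},
$$\int_{B_{2R}}(|U|-\lambda)_+^q\le\lambda^{q-p}\mu(B_{2R})\le CK^{q-p}R.$$
For large $K$, Step 2 gives $A(0,R)\le4^{-N-1}A(0,4R)+CR^{-\sigma}$. Since $A(0,R)\le CR^N$, Lemma~\ref{iter} shows that $U\equiv0$.

\smallskip
{\bf Step 4.} {\it The endpoint $q=p$.} Now $a=N-3$, $ap=N-1$, and \eqref{morrey} reads $\mu(B_\rho(x))\le C\rho$. Set
$$\tau=\frac{\sigma}{2a(p+1)}\in\Bigl(0,\frac12\Bigr),\qquad\lambda_R=R^{-a(1-\tau)},\qquad Z_R=B_{2R}\cap\{|U|>\lambda_R\}.$$
We shall prove that
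\begin{equation}\label{log}
\mu(Z_R)\le CR/\log R\qquad\text{for large }R.
\end{equation}
Then \eqref{small} holds with $x=0$ and $\lambda=\lambda_R$, for any given $\eps$ and all large $R$. Since $R^N\lambda_R^{p+1}=R^{-\sigma/2}$, we conclude by Lemma~\ref{iter} as in Step 3.

Fix $\Lambda=8(N+\sigma)/\tau$ and $\delta=\frac12 4^{-\Lambda}$, and let $\eps$ be given by Step 2. Let $J$ be the set of integers $j$ with $R^{1-\tau/2}\le4^j\le R$. Call $j\in J$ \emph{heavy for $x$} if $\mu(B_{2\cdot4^j}(x))>\eps4^j$, and \emph{light for $x$} otherwise.

We first show that every $x\in Z_R$ has many heavy indices. Lemma~\ref{doub}, with $k=1$, gives $\rho\le R^{1-\tau}$ and $y$ such that
$$|y-x|\le2R^{1-\tau},\qquad|U(y)|=\rho^{-a},\qquad|U|\le2^a\rho^{-a}\ \text{ on }B_\rho(y).$$
By interior gradient estimates, $|U|\ge\rho^{-a}/2$ on $B_{c\rho}(y)$. Hence, for large $R$,
$$c\,R^{-\sigma(1-\tau)}\le A(x,4^j)\le A(x,4R)\le CR^N\qquad(j\in J).$$
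If $j$ is light for $x$, then Step 2 applies with radius $4^j$ and $\lambda=4^{-ja}$. Its error term satisfies
$$C_\delta4^{-j\sigma}\le C_\delta R^{-\sigma(1-\tau/2)}\le\tfrac12A(x,4^j)$$
for large $R$, uniformly in $x\in Z_R$. Thus $A(x,4^{j+1})\ge4^\Lambda A(x,4^j)$. Since $A(x,\cdot)$ is nondecreasing, the number $g$ of light indices satisfies $4^{\Lambda g}\le CR^{N+\sigma}$. So $g\le\frac\tau8\log_4R+C$. As $\#J\ge\frac\tau2\log_4R-1$, we deduce that
\begin{equation}\label{heavy}
\text{every $x\in Z_R$ has at least $\tfrac\tau4\log_4R$ heavy indices.}
\end{equation}

Next we prove a packing estimate, in the spirit of Wolff's inequality. Let $Y_j$ be the set of $x\in B_{2R}$ for which $j$ is heavy, and let $\rho=4^j$. Choose a maximal family of disjoint balls $B_\rho(x_1),\dots,B_\rho(x_n)$ with centres in $Y_j$. The doubled balls cover $Y_j$, so $\mu(Y_j)\le Cn\rho$. By \eqref{pot}, $|U|\ge c\eps\rho^{-a}$ on each $B_\rho(x_l)$. Therefore
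$$\mu(Y_j)\le C4^{-jap}\,\bigl|B_{3R}\cap\{|U|\ge c\eps4^{-ja}\}\bigr|.$$
Summing a geometric series at each point of $B_{3R}$, we find
$$\sum_{j\in J}\mu(Y_j)\le C\eps^{-p}\mu(B_{3R})\le C\eps^{-p}R.$$
By \eqref{heavy}, the left side is at least $\frac\tau4(\log_4R)\,\mu(Z_R)$. This proves \eqref{log}.
\end{proof}

\subsection{Stationary solutions in a half-space}
The idea of combining doubling, a Harnack-type inequality and a variational identity in a half-space comes from \cite{DWW,DW}.

\begin{proposition}\label{ellhalf}
Every bounded stationary solution $U\in\cS$ in $\R^N_+$ which vanishes on $\{x_1=0\}$ is zero.
\end{proposition}

\begin{proof}
First, $|U(x)|\le Cx_1^{-a}$. Otherwise, for each $k$, there is $x$ with $|U(x)|\ge(x_1/4k)^{-a}$. Lemma~\ref{doub} and rescaling then give solutions in $\cS$ on $B_k$ which are bounded by $2^a$ and have norm $1$ at the origin. Their limit contradicts Proposition~\ref{ell}.

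Put $e=|\nabla U|^2+|U|^{p+1}$. Let $y=(h,y')\in\R^N_+$ and $\bar u=h^{-N}\int_{B_{h/2}(y)}|U|$. Since $|\Delta U|\le Ch^{-2}|U|$ in $B_{h/2}(y)$, local linear estimates give $e(y)\le Ch^{-2}\bar u^2$. On the other hand, the mean value inequality gives $w\ge c\bar u$ on $B_{h/4}(y)$. Comparing $w$ with a radial harmonic function in $B_h(y)\setminus B_{h/4}(y)$, we get $w(s,y')\ge c\bar us/h$ for small $s>0$. Hence $|\partial_1U(0,y')|\ge c\bar u/h$, and so
\begin{equation}\label{ebound}
e(y)\le C\min\bigl\{y_1^{-2a-2},\ |\partial_1U(0,y')|^2\bigr\}.
\end{equation}

Let $H(R)=\int_{|x'|<R}|\partial_1U(0,x')|^2dx'$; for $N=1$ this means $|U'(0)|^2$. Multiply the system by $\varphi\,\partial_1U$, where $\varphi$ is a standard cut-off function equal to $1$ on $B_R$ and supported in $B_{2R}$. Integrating by parts, and then using \eqref{ebound} separately on $\{x_1<\theta R\}$ and $\{x_1\ge\theta R\}$, we obtain
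$$H(R)\le\frac CR\int_{B_{2R}\cap\R^N_+}e\le C\theta H(2R)+C_\theta R^{-\sigma-1}.$$
Also $H(R)\le CR^{N-1}$. For small $\theta$, Lemma~\ref{iter} gives $H\equiv0$. Then $U\equiv0$ by \eqref{ebound}.
\end{proof}

\subsection{Entire solutions}
Let $\Omega=\R^N$ or $\R^N_+$, and let $U\in\cS$ be a solution in $\Omega\times\R$, with zero boundary values in the second case. Let $Q_\rho(z)$ be the ball in $\overline\Omega\times\R$ for the distance
$$d\bigl((x,t),(y,s)\bigr)=\max\bigl(|x-y|,|t-s|^{1/2}\bigr),$$
and put $Q_\rho=Q_\rho(0)$. If $U\not\equiv0$, apply Lemma~\ref{doub} with $k\to\infty$ and rescale. This yields a nontrivial \emph{bounded} entire solution in $\cS$, in $\R^N$ or in $\R^N_+$. So we may assume that $U$ is bounded.

\smallskip
{\bf Step 1.} {\it Large values force dissipation.} There are $L,\eta>0$ such that, for all $z$ and all $\rho>0$,
\begin{equation}\label{diss}
|U(z)|\ge\rho^{-a}\quad\Longrightarrow\quad\int_{Q_{L\rho}(z)}|U_t|^2\ge\eta\rho^{-\sigma}.
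\end{equation}
Otherwise, for each $k$, the implication fails with $L=3k$ and $\eta=1/k$ at some $(z_k,\rho_k)$. Let $z_k'$ and $\rho_k'\le\rho_k$ be given by Lemma~\ref{doub}, and rescale around $z_k'$ by the factor $\rho_k'$. The rescaled solutions $U_k$ have norm $1$ at the origin. On the part of their domain within distance $k$ of the origin, they satisfy
$$|U_k|\le2^a,\qquad\int|\partial_tU_k|^2\le\frac1k\Bigl(\frac{\rho_k'}{\rho_k}\Bigr)^\sigma\le\frac1k.$$
A subsequence converges to a nontrivial bounded stationary solution in $\cS$, in $\R^N$ or in a half-space. This contradicts Proposition~\ref{ell} or Proposition~\ref{ellhalf}.

\smallskip
{\bf Step 2.} {\it Level sets.} Let $D(R)=\int_{Q_R}|U_t|^2$ and $\rho\le R/L$. Take a maximal $2L\rho$-separated subset of $Q_{2R}\cap\{|U|\ge\rho^{-a}\}$. By \eqref{diss}, it has at most $\eta^{-1}\rho^\sigma D(3R)$ points. Since $N+2+\sigma=2ap$, it follows that
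$$\bigl|Q_{2R}\cap\{|U|\ge\lambda\}\bigr|\le C\lambda^{-2p}D(3R)\qquad\text{for }\lambda\ge(R/L)^{-a}.$$
Let $0<\theta\le1/L$. Integrating this bound against $\lambda^p\,d\lambda$ over $\lambda\ge(\theta R)^{-a}$, we get
\begin{equation}\label{level}
\int_{Q_{2R}}|U|^{p+1}\le C\theta^2R^2D(3R)+C_\theta R^{2-\sigma}.
\end{equation}

\smallskip
{\bf Step 3.} {\it Conclusion.} Let $\varphi$ be a standard cut-off function equal to $1$ on $Q_R$ and supported in $Q_{2R}$. Multiplying \eqref{sys} by $\varphi^4U_t$ and by $\varphi^2U$ gives
\begin{align*}
\int\varphi^4|U_t|^2&\le CR^{-2}\int_{Q_{2R}}\bigl(\varphi^2|\nabla U|^2+|U|^{p+1}\bigr),\\
\int\varphi^2|\nabla U|^2&\le C\int_{Q_{2R}}\bigl(|U|^{p+1}+R^{-2}|U|^2\bigr).
\end{align*}
There are no boundary terms, because $U=U_t=0$ on $\partial\Omega$. Using $R^{-2}|U|^2\le|U|^{p+1}+R^{-a(p+1)}$ and \eqref{level}, we arrive at
$$D(R)\le C\theta^2D(3R)+C_\theta R^{-\sigma}.$$
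As $U_t$ is bounded, $D(R)\le CR^{N+2}$. For small $\theta$, Lemma~\ref{iter} gives $D\equiv0$. By \eqref{diss}, $U\equiv0$. This proves Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{dead}}

It suffices to take $N=1$. We first choose potentials $W$ for which $-u''=Wu^r$ has solutions with dead cores. We then choose $B$ so that these potentials are generated by translates of the solutions. All potentials below are even, continuous and $2\pi$-periodic, and we write $\hat f(k)=\frac1{2\pi}\int_{-\pi}^\pi f(x)\cos kx\,dx$.

\smallskip
{\bf Step 1.} {\it Admissible pairs.} For $0<\ell<\pi$, let $E(W)$ be the maximum over $H^1_0(-\ell,\ell)$ of
$$J_W(u)=\int_{-\ell}^\ell\Bigl(Wu_+^{1+r}-\frac{1+r}2\,u'^2\Bigr).$$
It is attained since $r<1$. Maximizers are nonnegative and solve $-u''=Wu^r$ in $(-\ell,\ell)$.

The maximizer is unique, by a known convexity argument (see \cite{BF}). Let $u_1,u_2$ be maximizers, and define $z$ by $z^{1+r}=(u_1^{1+r}+u_2^{1+r})/2$. Where $z>0$, the Cauchy--Schwarz inequality gives
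$$z'^2\le\frac{(u_1/z)^{2r}+(u_2/z)^{2r}}2\cdot\frac{u_1'^2+u_2'^2}2.$$
Since $2r<1+r$, the first factor is at most $1$, and it is less than $1$ where $u_1\ne u_2$. Maximality forces $u_1'=u_2'=0$ a.e.\ on that set, so $u_1=u_2$.

Consequently the maximizer $u$ is even, and it depends continuously on $W$, from the uniform norm to $C^1([-\ell,\ell])$. Extend $u$ by zero to $[-\pi,\pi]$ and then periodically, and put $v=u^{1+r}$. Call $(\ell,W)$ \emph{admissible} if $W(\ell)<0$ and $u$ vanishes near $\pm\ell$. In that case $u$ is a $C^2$ solution of $-u''=Wu^r$ on $\R$.

Suppose that $W\le-\gamma<0$ on $[\ell_1,\ell]$. On this interval $u$ is convex and nonincreasing, and integration from $\ell$ gives $u'^2\ge\frac{2\gamma}{1+r}u^{1+r}$. Thus $(u^{(1-r)/2})'\le-c_r\sqrt\gamma$ where $u>0$. So $u$ vanishes near $\ell$ provided that
$$u(\ell_1)^{(1-r)/2}<c_r\sqrt\gamma\,(\ell-\ell_1).$$
This has two consequences.

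(a) Admissibility is preserved under uniformly small changes of $W$.

(b) For each $\ell$ and large $t$, any $W$ equal to $1-tx^2$ on $[-\ell,\ell]$ is admissible, and $u\not\equiv0$. Indeed, take $\ell_1=\ell/2$ and note that $u$ is bounded independently of $t$, because $J_W(u)\ge0$ and $W\le1$ on $[-\ell,\ell]$. Also $E(W)>0$, since $W(0)>0$ and $r<1$.

\smallskip
{\bf Step 2.} {\it A positivity property.} We claim that there are an integer $K$ and finitely many admissible pairs $(\ell_\alpha,W_\alpha)$, where each $W_\alpha$ is a cosine polynomial of degree at most $K$, such that
\begin{equation}\label{pos}
\sum_\alpha\hat W_\alpha(k)\hat v_\alpha(k)>0\qquad\text{for }|k|\le K.
\end{equation}

Suppose not. Replacing $W$ by $tW$, $t>0$, preserves admissibility and multiplies $\hat W\hat v$ by $t^{2/(1-r)}$. Hence, for each $K$, the finite sums in \eqref{pos} form a convex cone which misses the open positive orthant. By separation, there is a nonzero even sequence $P_K\ge0$ such that
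\begin{equation}\label{sep}
\sum_{|k|\le K}P_K(k)\hat W(k)\hat v(k)\le0
\end{equation}
for all admissible pairs with $W$ of degree at most $K$.

We first bound $P_K$. By (a) and (b), we may fix an admissible pair $(\ell,W_0)$, where $W_0$ is a cosine polynomial of degree $K_0$ and $u_0\not\equiv0$. We also fix $\eta>0$ such that $W_\pm=W_0\pm\eta\cos kx$ is admissible for every $k$. Let $0\le\chi\le1$ be a nonzero smooth function with compact support in $\{u_0>0\}\cap(-\ell,\ell)$. Put $\phi=\theta k^{-2}\chi\cos kx$ with $\theta>0$ small. For $k\ge1$,
\begin{align*}
E(W_+)+E(W_-)&\ge J_{W_+}(u_0+\phi)+J_{W_-}(u_0-\phi)\\
&\ge2E(W_0)-C\|\phi\|_{H^1}^2+c\int\phi\cos kx\\
&\ge2E(W_0)+(c\theta-C\theta^2)k^{-2}.
\end{align*}
Fix $\theta$ small. Then one of the two potentials $W=W_\pm$ satisfies $E(W)-E(W_0)\ge ck^{-2}$. Its maximizer is a competitor for $E(W_0)$. So, for $k>K_0$,
$$4\pi\hat W(k)\hat v(k)=\int_{-\pi}^\pi(W-W_0)v\ge E(W)-E(W_0)\ge ck^{-2}.$$
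Inserting this $W$ in \eqref{sep}, we obtain
$$P_K(k)\le Ck^2\max_{|j|\le K_0}P_K(j)\qquad(K_0<k\le K),$$
with $C$ independent of $K$.

Normalize this maximum to be $1$, and let $K\to\infty$ along a subsequence. The pointwise limit $P$ is even and nonzero, and $0\le P(k)\le C(1+k^2)$. It satisfies $\sum_kP\hat W\hat v\le0$ for all admissible cosine polynomials. By (a) and approximation by partial Fourier sums, the same holds for all smooth admissible $W$. In terms of the even periodic distribution $\kappa=\sum_kP(k)e^{ikx}$, this reads
\begin{equation}\label{kap}
\langle\kappa*v,W\rangle\le0.
\end{equation}

Take a smooth $W$ as in (b). Changing $W$ outside $[-\ell,\ell]$ affects neither $v$ nor admissibility. Hence \eqref{kap} implies that $\kappa*v$ is supported in $[-\ell,\ell]$, modulo $2\pi$. As $\ell\to0$, the functions $v/\int v$ converge to the Dirac mass, so $\kappa$ is supported at $0$. Therefore $P$ is a polynomial. By its growth and sign, $P(k)=c_0+c_1k^2$ with $c_0,c_1\ge0$ not both zero. But for $W$ as in (b),
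$$2\pi\sum_kP\hat W\hat v=c_0\int Wv-c_1\int W''v=c_0\int u'^2+2tc_1\int v>0.$$
This contradiction proves the claim.

\smallskip
{\bf Step 3.} {\it Construction of $B$.} Let $\mathcal X$ be the closed convex set of families $\tilde W=(\tilde W_\alpha)$ of potentials with $\|\tilde W_\alpha-W_\alpha\|_\infty\le\eta$. Let $\tilde u_\alpha$ and $\tilde v_\alpha$ correspond to $(\ell_\alpha,\tilde W_\alpha)$. For small $\eta$, all these pairs are admissible, the $\tilde v_\alpha$ are uniformly Lipschitz, and
$$d_k:=\sum_\alpha\hat W_\alpha(k)\,\widehat{\tilde v}_\alpha(k)\ge c>0\qquad(|k|\le K).$$
Define
$$b_{\alpha\gamma}(\theta)=\sum_{|k|\le K}d_k^{-1}\hat W_\alpha(k)\hat W_\gamma(k)\cos k\theta.$$
By the definition of $d_k$,
\begin{equation}\label{repro}
\sum_\gamma\frac1{2\pi}\int_{-\pi}^\pi b_{\alpha\gamma}(\theta)\tilde v_\gamma(x-\theta)\,d\theta=W_\alpha(x).
\end{equation}
Let $\theta_j=2\pi j/n$, and set
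$$(\mathcal T\tilde W)_\alpha(x)=\frac1n\sum_\gamma\sum_{j=1}^nb_{\alpha\gamma}(\theta_j)\tilde v_\gamma(x-\theta_j)+\frac1n\tilde v_\alpha(x).$$
This function is even. Its first term is a Riemann sum for \eqref{repro}, so it equals $W_\alpha+O(1/n)$ uniformly on $\mathcal X$. For large $n$, the map $\mathcal T$ is therefore a continuous compact map of $\mathcal X$ into itself. By Schauder's theorem it has a fixed point $\tilde W$.

For this fixed point, put
$$u_{(\alpha,i)}(x)=\tilde u_\alpha(x-\theta_i),\qquad\beta_{(\alpha,i),(\gamma,j)}=\frac1n\bigl(b_{\alpha\gamma}(\theta_j-\theta_i)+\delta_{\alpha\gamma}\delta_{ij}\bigr),$$
for $1\le i,j\le n$. The equations $-\tilde u_\alpha''=\tilde u_\alpha^r(\mathcal T\tilde W)_\alpha$ say exactly that these functions form a stationary solution of \eqref{sys}. It is nontrivial because $d_0>0$. The matrix $B$ is symmetric, and
$$n\,\xi\cdot B\xi=\sum_{|k|\le K}d_k^{-1}\Bigl|\sum_{\alpha,j}\xi_{(\alpha,j)}\hat W_\alpha(k)e^{ik\theta_j}\Bigr|^2+|\xi|^2.$$
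So $B$ is positive definite. \qed

\section{Proof of Theorem~\ref{half}}

Steps 1 and 2 follow the moving plane scheme of \cite{PQS2,PS}, modified to allow $r<1$. Step 3 replaces the reduction to dimension $N-1$ that is used there. It plays the role of the convexity argument of \cite{CLZ}, but requires no convexity of $F$.

We argue by induction on $m$, the case $m=0$ being empty. Observe first that every nontrivial bounded solution is positive. Indeed, if $u_i(x_0,t_0)=0$ at an interior point, then $u_i=0$ for $t\le t_0$ by the strong maximum principle. Hence $U=0$ for $t\le t_0$ by the induction hypothesis. Since $(\partial_t-\Delta)\sum_ju_j\le C\sum_ju_j$, it follows that $U\equiv0$.

Suppose, then, that $U$ is positive and bounded. Put $s=r$ if $r<1$, and $s=0$ if $r\ge1$. Let $U^\lambda(x,t)=U(2\lambda-x_1,x',t)$ and
$$Z_\lambda=\{(x,t):\ 0<x_1<\lambda,\ t\le0,\ u_i>u_i^\lambda\text{ for some }i\}.$$

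\smallskip
{\bf Step 1.} {\it There is $c_0=c_0(B,r)>0$ such that, if $Z_\lambda\ne\emptyset$, then $|U|^{p-1}\ge c_0\lambda^{-2}$ at some point of $Z_\lambda$.} Let
$$h=A\,e^{-t/(4\lambda^2)}\cos\frac{x_1}\lambda\prod_{j=2}^N\cosh\frac{x_j}{2\lambda\sqrt N},\qquad A>0.$$
On the slab $0\le x_1\le\lambda$, $t\le0$, this function is positive and tends to infinity as $|x'|+|t|\to\infty$. It satisfies $h_t-\Delta h\ge h/(2\lambda^2)$. We can choose $A$ so that
$$u_j^{1-s}-(u_j^\lambda)^{1-s}\le h^{1-s}\quad\text{on the slab, for all }j,$$
with equality for some $j=i$ at a point $z_0\in Z_\lambda$. Then $u_i$ touches the function $\Psi=((u_i^\lambda)^{1-s}+h^{1-s})^{1/(1-s)}$ from below at $z_0$. Since $\Psi$ is a concave function of $(u_i^\lambda,h)$, we have at $z_0$
$$F_i(U)\ge(\partial_t-\Delta)\Psi\ge u_i^s\Bigl[(u_i^\lambda)^{-s}F_i(U^\lambda)+\frac{h^{1-s}}{2\lambda^2}\Bigr].$$
In the variables $y_j=u_j^{1-s}$, the function $f_i(y)=u_i^{-s}F_i(U)$ is nondecreasing and $C^1$, with $|\nabla f_i|\le C|U|^{p-1}$. Taking minima componentwise, we find at $z_0$
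$$\frac{h^{1-s}}{2\lambda^2}\le f_i(y)-f_i\bigl(\min(y,y^\lambda)\bigr)\le C|U|^{p-1}h^{1-s}.$$
This proves the assertion.

\smallskip
{\bf Step 2.} {\it $\partial_1u_i\ge0$ for all $i$.} It suffices to show that $Z_\lambda=\emptyset$ for all $\lambda$. By Step 1 this holds for small $\lambda$. Suppose that $\lambda_0=\inf\{\lambda:Z_\lambda\ne\emptyset\}$ is finite. By continuity, $Z_{\lambda_0}=\emptyset$. By Step 1, there are $\lambda_k\to\lambda_0$ and $(x^k,t^k)\in Z_{\lambda_k}$ with $|U(x^k,t^k)|\ge c$. We may assume that $x_1^k\to\xi\in[0,\lambda_0]$, and that $u_i>u_i^{\lambda_k}$ at $(x^k,t^k)$ for a fixed index $i$.

Translate in $(x',t)$ by $((x^k)',t^k)$. A subsequence converges, locally in $C^{2,1}$ up to the boundary, to a bounded solution $\tilde U$ in $\R^N_+\times(-\infty,0]$. This solution is nontrivial, hence positive. It satisfies $\tilde U\le\tilde U^{\lambda_0}$ for $0<x_1<\lambda_0$.

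Since $F_i$ is nondecreasing, $z=\tilde u_i^{\lambda_0}-\tilde u_i\ge0$ is a supersolution of the heat equation in this slab, and it is positive on $\{x_1=0\}$. Therefore $z>0$ for $0\le x_1<\lambda_0$, and $\partial_1\tilde u_i>0$ on $\{x_1=\lambda_0\}$ by Hopf's lemma. But $z(\xi,0,0)\le0$, so $\xi=\lambda_0$. The mean value theorem, applied to $u_i$ between $x^k$ and its reflection, now gives $\partial_1\tilde u_i(\lambda_0,0,0)\le0$. This is a contradiction.

\smallskip
{\bf Step 3.} {\it $u_i/(1+x_1)$ is nondecreasing in $x_1$.} Fix $t_0<0$, and for $t>t_0$ set
$$\Gamma(x_1,t)=\int_0^{(1+x_1)/\sqrt{t-t_0}}e^{-\xi^2/4}\,d\xi,\qquad\psi=\frac{\partial_1\Gamma}\Gamma.$$
The function $\Gamma$ solves the heat equation, and it is positive, increasing and concave in $x_1$. Hence
$$\psi_t=\partial_1^2\psi+2\psi\,\partial_1\psi,\qquad0<\psi\le1,\qquad\partial_1\psi\le0.$$
Moreover $\psi\to0$ uniformly as $t\downarrow t_0$.

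Let $z_i=\psi u_i-\partial_1u_i$ and $z=(z_i)$. Since $U$ is positive, it is smooth in the interior. Using $DF(U)U=pF(U)$, we compute
\begin{equation}\label{zeq}
(\partial_t-\Delta)z_i=2(\partial_1\psi)z_i+(DF(U)z)_i-(p-1)\psi F_i(U).
\end{equation}
We claim that $z_i\le0$ for $t_0<t\le0$ and all $i$. Put
$$h=Ae^{\kappa t}\prod_{j=1}^N\cosh x_j,\qquad\Xi_j=u_j^sh^{1-s},$$
where $\kappa$ is a large constant. By Step 2, $z_j/\Xi_j\le\psi(u_j/h)^{1-s}$. The right side tends to $0$ as $x_1\to0$, as $|x|\to\infty$, and as $t\downarrow t_0$. If the claim fails, we can therefore choose $A>0$ so that $z_j\le\Xi_j$ for all $j$, with equality for some $j=i$ at a point where $x_1>0$ and $t_0<t\le0$.

The entries of $DF(U)$ are nonnegative. At that point, \eqref{zeq} thus gives
$$(\partial_t-\Delta)z_i\le(DF(U)\Xi)_i\le\bigl(sF_i/u_i+C\|U\|_\infty^{p-1}\bigr)\Xi_i.$$
For $r\ge1$ the last inequality is clear. For $r<1$ it follows from the formula $\partial_jF_i=r\delta_{ij}F_i/u_i+(r+1)\beta_{ij}u_i^ru_j^r$. On the other hand, $\Xi_i$ is a concave function of $(u_i,h)$, so
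$$(\partial_t-\Delta)\Xi_i\ge\bigl(sF_i/u_i+(1-s)(\kappa-N)\bigr)\Xi_i.$$
For large $\kappa$ we get $(\partial_t-\Delta)(z_i-\Xi_i)<0$ at a maximum point of $z_i-\Xi_i$, which is impossible. This proves the claim.

Thus $\partial_1u_i\ge\psi u_i$. As $t_0\to-\infty$, we have $\psi\to1/(1+x_1)$, and the assertion of Step 3 follows. Since $u_i>0$, it contradicts the boundedness of $U$. \qed

\section{Appendix}

The first lemma is a form of the doubling lemma of \cite{PQS1}.

\begin{lemma}\label{doub}
Let $U$ be a continuous vector-valued function on a complete metric space $(X,d)$. Let $a,k,\rho>0$ and $|U(z)|\ge\rho^{-a}$. Then there are $z'\in X$ and $0<\rho'\le\rho$ such that
$$d(z,z')\le2k\rho,\qquad|U(z')|=\rho'^{-a},\qquad|U|\le2^a\rho'^{-a}\ \text{ on }\{d(\cdot,z')\le k\rho'\}.$$
\end{lemma}

\begin{proof}
Put $z_0=z$ and $\rho_j=|U(z_j)|^{-1/a}$. If the last property fails for $(z_j,\rho_j)$, choose $z_{j+1}$ with $d(z_j,z_{j+1})\le k\rho_j$ and $\rho_{j+1}<\rho_j/2$. All these points lie within distance $2k\rho$ of $z$. The process stops, since otherwise $|U|$ would be unbounded along a convergent sequence.
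\end{proof}

\begin{lemma}\label{iter}
Let $H:[1,\infty)\to[0,\infty)$ be nondecreasing, with $H(R)\le CR^k$ for some $k\ge0$. Suppose that, for some $L\ge2$ and $\nu>0$,
$$H(R)\le L^{-k-1}H(LR)+CR^{-\nu}\qquad\text{for all large }R.$$
Then $H\equiv0$.
\end{lemma}

\begin{proof}
Iterating $n$ times gives $H(R)\le CL^{-n}R^k+2CR^{-\nu}$. Let $n\to\infty$, then let $R\to\infty$ and use monotonicity.
\end{proof}

\end{document}
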